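\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\reg}{\mathrm{reg}}

\title{Rational Curves on Singular Coindex 3 Fano Varieties}
\author{Claude}
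\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jovinelly and Okamura showed that the rational curves of each class on a smooth coindex 3 Fano variety of dimension at least 5 form an irreducible family. We remove the smoothness hypothesis. For Gorenstein canonical varieties of Picard rank 1, the spaces of rational curves of all degrees $e\ge 2$ are irreducible if and only if the variety is factorial and terminal and its space of conics is irreducible. For factorial varieties with a base point free fundamental system and singularities in codimension at least 5, other than cones over fourfolds, we list all components in every degree. There is only one when the singularities have codimension at least 6, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The first question about a space of rational curves on a Fano variety is how many components it has. For smooth varieties it has been answered for homogeneous spaces \cite{Tho,KP}, many hypersurfaces \cite{HRS,CS}, Fano threefolds \cite{BLRT,BJ}, and del Pezzo manifolds \cite{Oka1}. Our starting point is the theorem of Jovinelly and Okamura \cite[Theorem 1.1]{JO} that $\Mor(\PP^1,X,\alpha)$ is irreducible for every effective class $\alpha$ on a smooth Fano variety $X$ of coindex 3 and dimension at least 5. Less is known for singular varieties. Okamura \cite{Oka2} studies Gorenstein terminal threefolds, and Jovinelly, Lehmann and Riedl \cite{JLR} construct free curves on several classes of terminal Fano varieties. This paper determines how far the theorem of \cite{JO} extends to singular varieties. We work over $\CC$.

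A \emph{Mukai variety} is a normal projective variety $X$ of dimension $n$ with canonical singularities such that $-K_X\sim(n-2)H$ for an indivisible ample Cartier divisor $H$. We write $\Mor(\PP^1,X,e)$ for the scheme of all maps of $H$-degree $e$, including those which meet or lie in $\Sing X$. A map $f$ is \emph{free} if its image lies in the smooth locus $X_\reg$ and $f^*T_X$ is globally generated. Irreducible spaces are nonempty, and factorial means locally factorial.

\begin{thm}\label{main1}
Let $X$ be a Mukai variety of dimension $n\ge5$ and Picard rank $1$. The following are equivalent.
\begin{enumerate}
\item $\Mor(\PP^1,X,e)$ is irreducible for every $e\ge2$.
\item $X$ is factorial and terminal, and $\Mor(\PP^1,X,2)$ is irreducible.
\end{enumerate}
In this case each of the spaces in (1) has dimension $(n-2)e+n$ and its general member is a free embedding.
\end{thm}

There is no restriction here on the size of the singular locus. When it is not too large, for instance when the singularities are isolated, we can name every component. A \emph{linear space} in $X$ is a subvariety $P$ with $(P,H|_P)\cong(\PP^d,\OO(1))$.

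\begin{thm}\label{main2}
Let $X$ be a factorial Mukai variety of dimension $n\ge5$ and Picard rank $1$. Assume that $|H|$ is base point free, that $\codim\Sing X\ge5$, and that $X$ is not a cone over a fourfold. Then $X$ contains finitely many linear spaces $P_1,\dots,P_k$ of codimension $2$.
\begin{enumerate}
\item For every $e\ge1$, exactly one component of $\Mor(\PP^1,X,e)$ covers $X$. It has dimension $(n-2)e+n$ and its general member is a free embedding.
\item For $e=1$ there is no other component. For $e\ge2$ the other components are exactly the $k$ spaces $\Mor(\PP^1,P_i,e)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Let $X$ be a Mukai variety of dimension $n\ge5$ and Picard rank $1$ with $|H|$ base point free.
\begin{enumerate}
\item If $\codim\Sing X\ge5$, then $\Mor(\PP^1,X,e)$ is irreducible for all $e\ge1$ if and only if $X$ is factorial, is not a cone over a fourfold, and contains no linear space of codimension $2$.
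\item If $\codim\Sing X\ge6$, then $\Mor(\PP^1,X,e)$ is irreducible for all $e\ge1$ if and only if $X$ is factorial.
\end{enumerate}
\end{cor}

The case $\Sing X=\emptyset$ of (2) is the Picard rank 1 case of \cite[Theorem 1.1]{JO}. The bound 6 in (2) and the bound 5 in Theorem \ref{main2} are optimal (Examples \ref{ex1} and \ref{ex2}). When $\Sing X$ has codimension 3 or 4, Theorem \ref{main1} reduces the problem to conics, but we do not list the varieties which pass this test.

In higher Picard rank, there are no new examples among $\mathbb Q$-factorial terminal varieties.

\begin{thm}\label{main3}
Let $X$ be a $\mathbb Q$-factorial terminal Mukai variety of dimension $n\ge5$ and Picard rank at least $2$. Then all nonempty spaces $\Mor(\PP^1,X,\alpha)$ are irreducible if and only if $X$ is smooth.
\end{thm}

Theorem \ref{main1} is proved by the breaking and gluing strategy of Harris, Roth and Starr \cite{HRS}, with non-covering families controlled by Fujita's $a$-invariant as in Lehmann and Tanimoto \cite{LT}. The breaking step is the following singular counterpart of \cite[Theorem 1.6]{JO}; statements of this type were introduced for threefolds in \cite{BLRT}.

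\begin{thm}[Movable Bend-and-Break]\label{MBB}
Let $X$ be a terminal Mukai variety of dimension $n\ge4$ which contains no prime divisor $Y$ with $a(Y,H)>n-2$. Then every free rational curve of degree $e\ge3$ deforms, as a stable map, to a union of two free rational curves.
\end{thm}

The usual dimension counts on the Kontsevich space are not available for singular $X$, because unions of curves through a singular point can form boundary strata of very large dimension. We use instead the quasi-map spaces of Drinfeld and Givental \cite{Giv}, together with quasi-maps from a curve with one node as in \cite{CKM}. Theorem \ref{main2} comes from Grothendieck's connectedness theorem, applied to the quasi-maps through a general point. Connectedness of such naive compactifications was used for complete intersections in projective space by Tian and Zong \cite{TZ}. It applies here thanks to the singular version of Mukai's classification \cite{Muk} proved by Bayer, Kuznetsov and Macr\`i \cite{BKM}.

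\subsection{Outline}
Section \ref{sec:prelim} recalls facts about free curves, contractions and the classification. Section \ref{sec:a} treats subvarieties with higher $a$-invariant. Section \ref{sec:quasi} introduces quasi-maps and proves the irreducibility statement behind Theorem \ref{main2}. Theorem \ref{MBB} is proved in Section \ref{sec:mbb}. In Section \ref{sec:covers} we use finite covers to pass from conics to lines through a point. Section \ref{sec:proofs} contains the remaining proofs and the examples.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a Mukai variety of dimension $n\ge4$, and
\[ r=n-2,\qquad M_e=\Mor(\PP^1,X,e). \]
\emph{Lines} and \emph{conics} are the members of $M_1$ and $M_2$. An irreducible family is \emph{dominant} if its members sweep out a dense subset of $X$. For a projective variety $Y$ with an ample divisor $H$ and a resolution $\mu\colon\widetilde Y\to Y$, put
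\[ a(Y,H)=\inf\{t\mid K_{\widetilde Y}+t\mu^*H\text{ is pseudo-effective}\}. \]
Since $X$ is canonical, $a(X,H)=r$. The next lemma is standard; compare \cite[Proposition 4.2]{LT}.

\begin{lem}\label{dim}
Let $Z\subset M_e$ be an irreducible closed subset, and let $Y$ be the closure of the locus swept out by its members.
\begin{enumerate}
\item $\dim Z\le a(Y,H)e+\dim Y$. In particular $\dim Z\le re+n$ if $Z$ is dominant.
\item If $X$ is terminal, $Z$ is dominant and $\dim Z=re+n$, then the general member of $Z$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
The general member lifts to a free curve $\tilde f$ on $\widetilde Y$ \cite[II.3.11]{Kol}, so $\dim Z\le-K_{\widetilde Y}\cdot\tilde f+\dim Y$. Pseudo-effective divisors have nonnegative degree on $\tilde f$, which gives (1). In (2), choose $\mu$ so that $K_{\widetilde X}=-r\mu^*H+E$ with $E$ effective and supported on all of $\mu^{-1}(\Sing X)$. Equality forces $E\cdot\tilde f=0$.
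\end{proof}

We call a component of $M_e$ \emph{free} if it contains a free curve. It then has dimension $re+n$. We use the following facts from \cite[II.3, II.7]{Kol} without comment. Evaluation maps are smooth on the locus of free curves. A general member of a free component avoids a given subset of codimension 2 and meets a given reduced divisor transversally. A tree of free curves is a smooth point of the Kontsevich stack and deforms to a free curve.

We also need the following bound on fibers, due to Fujita and Andreatta.

\begin{thm}[{\cite[Theorem 2.1]{And1}}]\label{fibers}
Let $\phi\colon V\to B$ be the contraction of a $K_V$-negative extremal ray of a klt variety, and let $H$ be a $\phi$-ample Cartier divisor with $K_V+rH\sim0$. Let $F$ be a component of a nontrivial fiber. Then $\dim F\ge r-1$. If $\dim F>\dim V-\dim B$, then $\dim F\ge r$. If equality holds in either bound, the normalization of $(F,H)$ is a projective space with $\OO(1)$.
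\end{thm}

\subsection{Classification of singular coindex 3 Fano varieties}
We call $X$ \emph{prime} if it is terminal and $\Cl X=\ZZ H$. As $\Pic X$ is torsion free, this means that $X$ is factorial and terminal of Picard rank 1. The genus $g$ is defined by $H^n=2g-2$. Put
\[ R=\bigoplus_{m\ge0}H^0(X,mH),\qquad \hX=\Spec R,\qquad N=\dim\hX=r+3. \]
We say that $X$ is a \emph{cone} over $X'$ if $R$ is a polynomial ring, in variables of degree 1, over the section ring of $X'$.

\begin{thm}[\cite{Mel}]\label{ladder}
If $X$ is terminal, then cutting by general members of $|H|$ gives a chain $X=X_n\supset\dots\supset X_3\supset X_2$ in which $X_k$ is terminal for $k\ge3$ and $X_2$ is a K3 surface with Du Val singularities.
\end{thm}

\begin{lem}\label{existfree}
If $X$ is terminal, then it contains a free rational curve.
\end{lem}

\begin{proof}
The Fano threefold $X_3$ has isolated hypersurface singularities. Hence every component of $\Mor(\PP^1,X_3,e)$ has dimension at least $e+3$ \cite[II.1.3]{Kol}. By the proof of Lemma \ref{dim}, a dominant component contains a free curve. Since $X_3$ is a complete intersection of ample Cartier divisors in $X$, this curve lies in $X_\reg$ and is free in $X$.
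\end{proof}

\begin{thm}\label{structure}
If $X$ is prime, then $\hX$ is cut out by a regular sequence of homogeneous functions in $\widehat{\mathbb M}\times\Af^k$. Here $\Af^k$ has positive weights, and $\widehat{\mathbb M}$ is either a point or the affine cone over one of the homogeneous varieties
\[ \mathbb M=G(2,5),\quad OG_+(5,10),\quad G(2,6),\quad LG(3,6),\quad G_2/P_2 \]
in its minimal embedding. In the second case $\hX\not\subset\{0\}\times\Af^k$.
\end{thm}

\begin{proof}
For $g\ge6$ this is \cite[Theorem 1.1]{BKM} together with the genus bound proved there; genus 12 does not occur for $n\ge4$.

For $g\le5$ the argument is classical. We recall it because $|H|$ may have a base point when $g=2$. By Kawamata--Viehweg vanishing, the section ring of $X_2$ is the quotient of $R$ by a regular sequence of elements of degree 1. By \cite{SD} it is a weighted complete intersection, and hence so is $R$, except in three cases: the linear system on $X_2$ is monogonal and $g\ge3$, hyperelliptic and $g\ge4$, or trigonal and $g=5$.

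In these cases the quadrics through the image of $X_2$ in $\PP^g$ generate the ideal of a variety of minimal degree, of degree at least 3, and their syzygies are generated by linear ones. The section rings of the $X_k$ are domains, so these quadrics and their linear syzygies lift at each step of the chain. Thus the quadrics through the image of $X$ also define a variety of minimal degree, of the same degree. Such a variety is cut out by $2\times2$ minors, which gives a nontrivial relation $l_1l_2=l_3l_4$ among elements of $R_1$. This is impossible, since $\Cl X=\ZZ H$ implies that $R$ is a unique factorization domain.
\end{proof}

\section{Subvarieties with higher $a$-invariants}\label{sec:a}

\begin{thm}[{\cite[Proposition 1.3]{Hor}, \cite[Theorem 5.1]{And2}}]\label{adj}
Let $Y$ be a projective variety of dimension $d\ge2$ with an ample Cartier divisor $H$. If $a(Y,H)>d-1$, then $(Y,H)$ is birationally equivalent, as a quasi-polarized variety, to one of the following:
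\begin{enumerate}
\item $(\PP^d,\OO(1))$, with $a=d+1$;
\item a normal quadric or a $(\PP^{d-1},\OO(1))$-bundle over a curve, with $a=d$;
\item a cone over the Veronese surface, with $a=d-\frac12$.
\end{enumerate}
\end{thm}

It follows that conics already detect all subvarieties with higher $a$-invariant.

\begin{lem}\label{detect}
Let $Y\subset X$ be a subvariety with $a(Y,H)>r$. Then $\dim\Mor(\PP^1,Y,e)\ge re+n$ for every even $e\ge2$.
\end{lem}

\begin{proof}
By Theorem \ref{adj}, $Y$ has dimension $n-2$ or $n-1$. Moreover, either $Y$ contains a birational image of $(\PP^{n-2},\OO(1))$, or $Y$ is a divisor birationally equivalent to a quadric or a Veronese cone. The free curves of degree $e$ on these three models move in families of dimension
\[ (r+1)e+n-2,\qquad (r+1)e+n-1,\qquad (r+\tfrac12)e+n-1. \]
Each number is at least $re+n$.
\end{proof}

\begin{lem}\label{linear}
Let $X$ be prime, with $n\ge5$, $|H|$ base point free and $\codim\Sing X\ge5$. The subvarieties $Y$ with $a(Y,H)>r$ are the linear spaces of codimension $2$, and there are finitely many of them. There are none if $\codim\Sing X\ge6$.
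\end{lem}

\begin{proof}
The section $X_4$ is smooth, and $\Pic X_4=\ZZ H$ by the Lefschetz theorem for class groups \cite{RS}. By \cite[Lemmas 4.3 and 4.8]{JO}, the subvarieties of $X_4$ with $a$-invariant greater than 2 are finitely many planes. The types in Theorem \ref{adj} are preserved by general hyperplane sections, so $X$ has no divisor $Y$ with $a(Y,H)>r$.

If $Y$ has codimension 2 and $a(Y,H)>r$, its normalization is $(\PP^{n-2},\OO(1))$. Since $|H|$ is base point free, it induces the complete linear system on $\PP^{n-2}$, so $Y$ is a linear space. A one-parameter family of these would sweep out a divisor with $a>r$, so there are finitely many.

If $\codim\Sing X\ge6$, then $X_5$ is smooth of Picard rank 1. It contains no linear $\PP^3$ by \cite[Lemma 4.2]{JO}.
\end{proof}

\begin{rem}
In genus 8, the two facts about linear spaces quoted from \cite{JO} can also be checked by Schubert calculus. On $X_5$ the group $H^4(X_5,\ZZ)$ is spanned by $\sigma_2$ and $\sigma_{1,1}$. They have degrees 6 and 3 against $\sigma_2H$, whereas a linear $\PP^3$ would have degree 1. On $X_4$ we have $c_2(X_4)=2H^2+2\sigma_{1,1}$, so the normal bundle of a plane has $c_1=-1$ and $c_2\in\{2,4\}$. A nonzero section would vanish on a linear subspace, which forces $c_2\in\{0,1,-2\}$. Hence planes are rigid.
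\end{rem}

\section{Spaces of Quasi-maps}\label{sec:quasi}

In this section $X$ is terminal. Write $\lambda\cdot p$ for the action of $\Gm$ on $\hX$. Since $H$ is Cartier, $\hX\setminus\{0\}\to X$ is a $\Gm$-torsor.

A \emph{quasi-map} of degree $e$ is a morphism $x\colon\CC^2\to\hX$ with $x(\lambda s,\lambda t)=\lambda^e\cdot x(s,t)$. Quasi-maps form an affine scheme $A_e=A_e(\hX)$, with $A_0=\hX$. The groups $\Gm$ and $GL_2$ act on $A_e$ through the target and the source. We write
\[ x(t)=x(1,t),\qquad \ev_0(x)=x(1,0),\qquad \ev_\infty(x)=x(0,1),\qquad A_e(p)=\ev_0^{-1}(p). \]
Every nonzero $x\in A_e$ has the form $h\cdot y$, where $h$ is a binary form of some degree $k$ and $y\in A_{e-k}$ has no zero on $\CC^2\setminus\{0\}$. The zeros of $h$ are the \emph{base points} of $x$. In particular $\ev_\infty^{-1}(0)=s\cdot A_{e-1}$ as sets.

The quasi-maps without base points form an open subset of $A_e$, which is a $\Gm$-torsor over $M_e$. So each free component of $M_e$ gives a component of $A_e$ of dimension $re+N$, which we also call free. We call an irreducible subset $B\subset A_e$ dominant if $B\times\CC^2\to\hX$ is dominant.

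\begin{lem}\label{qdim}
Let $e\ge1$, and let $B\subset A_e$ be irreducible, closed and dominant.
\begin{enumerate}
\item $\dim B\le re+N$, with equality only if $B$ is a free component.
\item If $\ev_0(B)$ lies in a closed $\Gm$-stable subset $\Sigma\subset\hX$ of codimension at least $2$, then $\dim B\le re+N-2$.
\end{enumerate}
\end{lem}

\begin{proof}
If the general member of $B$ has $k$ base points, counted with multiplicity, then Lemma \ref{dim} gives $\dim B\le r(e-k)+N+k$. Since $r\ge2$, (1) follows from Lemma \ref{dim}(2).

In (2), the closure $B^+$ of $GL_2\cdot B$ is irreducible, and it is strictly larger than $B$ because $\ev_0$ is dominant on it. Its general member has a base point or meets the subset of $X$ defined by $\Sigma$. So $B^+$ is not a free component, and $\dim B^+\le re+N-1$.
\end{proof}

In particular $\dim A_e(p)\le re$ for general $p\in\hX$.

The map $(\ev_0,\ev_\infty)\colon A_1\to\hX\times\hX$ is homogeneous, and its fiber over the origin is a point. Hence it is finite. Let $J$ be its image, the relation of being joined by a line. It is closed, symmetric, and stable under $\Gm\times\Gm$.

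\begin{lem}\label{limit}
Let $p\in\hX\setminus\{0\}$ and $y\in A_{e-1}$. If $s\cdot y$ lies in the closure of $\ev_\infty^{-1}(\Gm\cdot p)\subset A_e$, then $(\ev_\infty(y),p)\in J$.
\end{lem}

\begin{proof}
Put $q=\ev_\infty(y)$. If $q=\lambda\cdot p$ with $\lambda\in\CC$, use the quasi-map $(\lambda s+t)\cdot p$. So assume that $q$ and $p$ define distinct points $[q],[p]$ of $X$.

Choose a family $x_b$ over a smooth pointed curve $(B,0)$ with $x_0=s\cdot y$ and $\ev_\infty(x_b)\in\Gm\cdot p$ for $b\ne0$. Resolve the induced rational map $\PP^1\times B\dashrightarrow X$. The fiber over $(\infty,0)$ is a tree of rational curves whose image contains $[q]$ and $[p]$. Let $d$ be its degree.

Take a general $z\in R_m$ with $m\gg0$. At least $md$ zeros of the binary form $x_b^*z$ tend to $\infty$ as $b\to0$. On the other hand $x_0^*z=s^m\,y^*z$ vanishes there to order exactly $m$. Thus $d\le1$, so the image of the tree is a line.
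\end{proof}

\subsection{Quasi-maps to prime varieties}

\begin{lem}\label{ci}
Let $X$ be prime and $e\ge1$.
\begin{enumerate}
\item Every component of $A_e$ has dimension at least $re+N$.
\item For general $p$, the scheme $A_e(p)$ has pure dimension $re$. It remains connected after removing any closed subset of dimension at most $re-2$.
\item $M_e$ has a dominant component, and all dominant components are free. Any other component sweeps out a subvariety $Y$ with $a(Y,H)>r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=\widehat{\mathbb M}\times\Af^k$ be as in Theorem \ref{structure}. Let $w$ be the sum of the weights of $\Af^k$ and the Fano index of $\mathbb M$, where the index is taken to be 0 if $\widehat{\mathbb M}$ is a point. If the equations of $\hX$ have degrees $d_1,\dots,d_m$, then $r=w-\sum d_i$ by adjunction.

The space of genus 0 stable maps to $\mathbb M\times\PP^1$ of bidegree $(e,1)$ is irreducible \cite{Tho,KP}. Since $\mathbb M$ is covered by lines, it maps onto the projectivization of $A_e(\widehat{\mathbb M})$ under the contraction of \cite{Giv}. Hence $A_e(V)$ is irreducible, of dimension $we+\dim V$. The subscheme $A_e$ is defined by $\sum(d_ie+1)$ equations, which proves (1).

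Write $\mathbb M=G/P$. The group $G\times\Gm$ acts transitively on $\widehat{\mathbb M}\setminus\{0\}$ with connected stabilizers. So the fiber $A_e(V)(p)$ is irreducible, of dimension $we$. The action $x(t)\mapsto x(\lambda t)$ contracts this fiber to the constant quasi-map $s^e\cdot p$. Thus the coordinate ring of the reduced fiber is a positively graded domain, and its completion at the vertex is again a domain. The subset $A_e(p)$ is defined by $e\sum d_i$ homogeneous equations. Its components therefore have dimension at least $re$, and hence exactly $re$.

Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2} says that the zero locus of $c$ non-units in a complete local domain of dimension $d$ cannot be disconnected by a closed subset of dimension less than $d-c-1$. All components of $A_e(p)$ contain the vertex, so this proves (2).

The members of $A_e(p)$ with a base point have the form $(s+ct)\cdot y$ with $y\in A_{e-1}(p)$. They form a set of dimension at most $r(e-1)+1<re$, so $M_e$ has a dominant component. The rest of (3) follows from (1) and Lemma \ref{dim}.
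\end{proof}

\subsection{Curves through the singular locus}
Let
\[ \mathrm{Vert}=\{q\in\hX\mid \hX\times\{q\}\subset J\}. \]
The next lemma bounds the number of curves through an arbitrary subvariety, whatever the singularities of $X$ along it.

\begin{lem}\label{through}
Let $e\ge1$, and let $B\subset A_e$ be an irreducible closed subset on which $\ev_0$ is dominant. Let $\Sigma$ be the closure of $\ev_\infty(B)$, and assume $\Sigma\neq\{0\}$. Then
\[ \dim B\le re+3+\dim\Sigma, \]
with equality only if $\Sigma\subset\mathrm{Vert}$.
\end{lem}

\begin{proof}
Let $(p,q)\in\hX\times\Sigma$ be the image of a general point of $B$, and let $T$ be a component of the fiber of $B$ over it. Then $\dim T\ge\dim B-N-\dim\Sigma$, with equality only if $B$ dominates $\hX\times\Sigma$.

Let $T'$ be the closure of $\{x(\lambda t)\mid x\in T,\ \lambda\ne0\}$. It has dimension $\dim T+1$, lies in $A_e(p)$, and contains $s^e\cdot p$. Since $\ev_\infty(T')\subset\CC\cdot q$, the zero locus of $\ev_\infty$ in $T'$ is a nonempty hypersurface. It equals $s\cdot W$ for a subset $W\subset A_{e-1}(p)$. Therefore $\dim T=\dim W\le r(e-1)$. This gives the inequality, as $N=r+3$.

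Suppose that equality holds. Then $(p,q)$ is general in $\hX\times\Sigma$, and $W$ contains a component $W_0$ of $A_{e-1}(p)$. This component is stable under the substitutions $(s,t)\mapsto(s+ct,t)$. By Lemma \ref{limit}, $(y(c,1),q)\in J$ for all $y\in W_0$ and $c\in\CC$. Rescaling and letting $c\to\infty$ gives $(p,q)\in J$. Hence $\hX\times\Sigma\subset J$.
\end{proof}

\begin{lem}\label{cone}
If $|H|$ is base point free and $\dim\mathrm{Vert}\ge k$, then $X$ is a cone over a variety of dimension $n-k$.
\end{lem}

\begin{proof}
Let $q\in\mathrm{Vert}\setminus\{0\}$. Some component $L$ of $\ev_\infty^{-1}(q)\subset A_1$ maps finitely onto $\hX$ under $\ev_0$. The map $\pi\colon\hX\to R_1^\vee$ is finite, and for $\ell\in L$ we have
\[ \pi(\ell(t))=\pi(\ell(0))+t\pi(q). \]
As $\pi$ is generically unramified, a general $\ell\in L$ is determined by $\ell(0)$. Since $\hX$ is normal, $L\cong\hX$.

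Write $\ell_p$ for the member over $p$. Then $(t,p)\mapsto\ell_p(t)$ lifts translation by $t\pi(q)$. By uniqueness of lifts, it is an action of the additive group compatible with the grading. Choose $z\in R_1$ with $z(q)=1$. Then $z(\ell_p(t))=z(p)+t$, so $\hX\cong\{z=0\}\times\Af^1$ as graded varieties. The sets $J$ and $\mathrm{Vert}$ split in the same way. We have used only normality and base point freeness, so we can repeat the argument on $\{z=0\}$.
\end{proof}

\begin{prop}\label{pointed}
Let $X$ be prime, with $n\ge5$, $|H|$ base point free and $\codim\Sing X\ge5$. Assume that $X$ is not a cone over a fourfold. Then $A_e(p)$ is irreducible for every $e\ge1$ and general $p$. In particular $M_e$ has exactly one dominant component.
\end{prop}

\begin{proof}
By Lemma \ref{ci}(2), it suffices to show that $A_e(p)$ is smooth outside a set of dimension at most $re-2$. A map to $X_\reg$ through a general point is free, so it gives a smooth point of $A_e(p)$. Two kinds of points remain.

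The quasi-maps with a base point form a set of dimension at most $r(e-1)+1$. This is at most $re-2$, because $r\ge3$.

It remains to bound the maps which meet $\Sing X$. Let $S\subset\hX\setminus\{0\}$ be the preimage of $\Sing X$, so that $\dim S\le N-5=n-4$. By Lemma \ref{cone}, $\dim\mathrm{Vert}<n-4$. Lemma \ref{through} shows that every component of $\ev_\infty^{-1}(S)$ on which $\ev_0$ is dominant has dimension at most $re+N-3$. Hence $A_e(p)\cap\ev_\infty^{-1}(S)$ has dimension at most $re-3$. Every map in $A_e(p)$ which meets $\Sing X$ is obtained from a member of this set by a substitution $(s,t)\mapsto(s+ct,t)$. So these maps form a set of dimension at most $re-2$.
\end{proof}

\section{Movable Bend-and-Break}\label{sec:mbb}

In this section $X$ is terminal and contains no prime divisor $Y$ with $a(Y,H)>r$. We do not use the classification.

\subsection{Degenerating the domain}

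\begin{constr}
Fix $e=i+j$ with $i,j\ge1$. For $\tau\in\CC$, let $C_\tau\subset\Af^2$ be the curve $ut=\tau$. Let $\mathcal A_\tau$ be the space of maps $\xi\colon C_\tau\to\hX$ such that
\[ \xi^*R_m\subset\langle u^{mi},\dots,u,1,t,\dots,t^{mj}\rangle\quad\text{for all }m. \]
These spaces are the fibers of an affine scheme $\mathcal A\to\Af^1$ of finite type. For $\tau\ne0$ we identify $A_e$ with $\mathcal A_\tau$ by $x\mapsto t^{-i}\cdot x(t)$. The special fiber is
\[ \mathcal A_0=\{(x'(u),x''(t))\in A_i\times A_j\mid x'(0)=x''(0)\}. \]
Let $\nu\colon\mathcal A_0\to\hX$ be evaluation at the node.

For a free component $Z\subset A_e$, let $Z_{i,j}$ be the intersection of $\mathcal A_0$ with the closure of $Z\times(\Af^1\setminus\{0\})$ in $\mathcal A$. It is a hypersurface in an irreducible variety, so it has pure dimension $re+N$. Its components are stable under the action of $\Gm$ on the target.
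\end{constr}

\begin{lem}\label{degen}
Let $Z\subset A_e$ be a free component.
\begin{enumerate}
\item If $(x',x'')\in Z_{i,j}$, then $t^i\cdot x''\in Z$.
\item If $x''\in A_j$ and $t^i\cdot x''\in Z$, then $(x',x'')\in Z_{i,j}$, where $x'(u)$ is the constant $x''(0)$.
\item On some component of $Z_{i,j}$, both $\ev_\infty(x')$ and $\ev_\infty(x'')$ define dominant maps to $\hX$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi_k\in\mathcal A_{\tau_k}$ converge to $(x',x'')$, then the corresponding elements $t^i\cdot\xi_k(\tau_k/t,t)$ of $A_e$ converge to $t^i\cdot x''(t)$. This proves (1). For (2), use the family $\xi(u,t)=x''(t)$.

For (3), take $x\in Z$ and put $p=\ev_0(x)$ and $p'=\ev_\infty(x)$. For $\lambda\neq0$ and $\tau=\lambda^e$, let $\xi_\lambda\in\mathcal A_\tau$ correspond to $\lambda^{ie}\cdot x(\lambda^{-i}t)\in Z$. If $z\in R_m$ and $x^*z=\sum c_kt^k$, then
\[ \xi_\lambda^*z=\sum_{k<mi}c_k\lambda^{jk}u^{mi-k}+\sum_{k\ge mi}c_k\lambda^{i(me-k)}t^{k-mi}. \]
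Letting $\lambda\to0$ shows that $(u^i\cdot p,\,t^j\cdot p')\in Z_{i,j}$. For general $x$, each of $p$ and $p'$ is a general point of $\hX$. Any component through this point then has the required property.
\end{proof}

Let $T$ be a component of $Z_{i,j}$. We write $B'_T\subset A_i$, $B''_T\subset A_j$ and $\Sigma_T\subset\hX$ for the closures of its images under the two projections and under $\nu$. Comparing fibers over a general point of $\Sigma_T$ gives
\begin{equation}\label{fp}
re+N=\dim T\le\dim B'_T+\dim B''_T-\dim\Sigma_T.
\end{equation}
We call $T$ \emph{good} if $\Sigma_T=\hX$.

\begin{lem}\label{good}
If $T$ is good, then $B_T'$ and $B_T''$ are free components, and the general point of $T$ is a union of two free curves which is a stable limit of members of $Z$. If $T$ is not good, then $\codim\Sigma_T\ge2$.
\end{lem}

\begin{proof}
If $T$ is good, then \eqref{fp} and Lemma \ref{qdim}(1) show that $B'_T$ and $B''_T$ are free components. The general point of $T$ therefore has no base points. Near it, $\mathcal A$ carries a family of stable maps from the projective closures of the curves $C_\tau$. This proves the first claim.

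Suppose that $\Sigma_T$ is the cone over a prime divisor $Y\subset X$. If $B'_T$ is dominant, it is not a free component, so $\dim B'_T\le ri+N-1$. Otherwise $B_T'$ sweeps out $Y$. If its general member has $k$ base points, then Lemma \ref{dim}(1) and $a(Y,H)\le r$ give
\[ \dim B'_T\le r(i-k)+(N-1)+k\le ri+N-1. \]
Likewise $\dim B''_T\le rj+N-1$. This contradicts \eqref{fp}.
\end{proof}

\subsection{Proof of Movable Bend-and-Break}
By Lemma \ref{good}, Theorem \ref{MBB} follows from the next statement.

\begin{prop}\label{break}
Let $Z\subset A_e$ be a free component with $e\ge3$. Then $Z_{e-2,2}$ or $Z_{1,e-1}$ has a good component.
\end{prop}

\begin{proof}
Assume that neither has one. By Lemma \ref{good}, $\nu(Z_{1,e-1})$ lies in a closed $\Gm$-stable set $\Theta\subset\hX$ of codimension at least 2. Lemma \ref{qdim}(2), applied in degree 1, shows that for general $p\in\hX$
\begin{equation}\label{few}
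\dim\{q\in\Theta\mid(q,p)\in J\}\le r-2.
\end{equation}

Let $T$ be a component of $Z_{e-2,2}$ as in Lemma \ref{degen}(3). Put $\Sigma=\Sigma_T$ and $D=B''_T\subset A_2$. By Lemma \ref{good}, $\codim\Sigma\ge2$. Since $B'_T$ is dominant, Lemma \ref{qdim}(2) gives $\dim B'_T\le r(e-2)+N-2$. So \eqref{fp} yields
\[ \dim D\ge 2r+2+\dim\Sigma. \]
The map $\ev_\infty$ is dominant on $D$. Let $D_p$ be a component of its fiber over a general point $p$. Since $N=r+3$, we have $\dim D_p\ge r-1+\dim\Sigma$.

The closure of $\Gm\cdot D_p$ lies in $D$, contains the origin, and has dimension $\dim D_p+1$. The zero locus of $\ev_\infty$ in it is a nonempty hypersurface, of the form $s\cdot W$ with $W\subset A_1$. Thus $\dim W=\dim D_p$. Now $\ev_0(W)\subset\Sigma$, and $(\ev_0,\ev_\infty)$ is finite on $A_1$. Hence
\[ \dim\ev_\infty(W)\ge r-1. \]

Let $\ell\in W$ and $q=\ev_\infty(\ell)$. By Lemma \ref{limit}, $(q,p)\in J$. By Lemma \ref{degen}(1), $Z$ contains $t^{e-2}s\cdot\ell(s,t)$. Exchanging $s$ and $t$, we see that $Z$ contains $t\cdot x''$, where
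\[ x''=s^{e-2}\cdot\ell(t,s)\in A_{e-1},\qquad \ev_0(x'')=q. \]
By Lemma \ref{degen}(2), $q\in\nu(Z_{1,e-1})\subset\Theta$. So $\ev_\infty(W)$ lies in the set in \eqref{few}, a contradiction.
\end{proof}

\section{Finite Covers}\label{sec:covers}

To glue curves in a unique way, we need the lines of a given family through a general point to form an irreducible set. In \cite{JO} such statements come from a classification of $a$-covers. Here we deduce what we need from the irreducibility of conics.

\begin{lem}\label{etale}
If $X$ is terminal, then every finite cover $Y\to X$ by a normal variety which is \'etale in codimension $1$ is trivial.
\end{lem}

\begin{proof}
Let $k$ be the degree. The variety $Y$ is terminal with $-K_Y\sim rH$. Let $P_X$ and $P_Y$ be the Hilbert polynomials of $H$. By Kawamata--Viehweg vanishing and duality, each takes the values $1,0,\dots,0,(-1)^n$ at $0,-1,\dots,-r$. Hence each satisfies
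\[ \sum_{i=0}^r(-1)^i\binom ri P(-i)=2. \]
For $m\gg0$, the intersection of $r$ general members of $|mH|$ is a surface in $X_\reg$. By purity the cover is \'etale over this surface, so Euler characteristics on it are multiplied by $k$. This says that the $r$-th difference of $P_Y-kP_X$ with step $m$ vanishes, so $\deg(P_Y-kP_X)<r$. Therefore $2-2k=0$.
\end{proof}

\begin{prop}\label{lines}
Let $X$ be prime, and assume that $M_2$ has only one dominant component. Let $F^\circ$ be the locus of free curves in a dominant component of $M_1$. Then the general fiber of $\ev_0\colon F^\circ\to X$ is irreducible.
\end{prop}

\begin{proof}
Suppose not. Then the general fiber of $F^\circ\times\PP^1\to X$ is also reducible. So the algebraic closure $K$ of $\CC(X)$ in $\CC(F^\circ\times\PP^1)$ is a nontrivial extension. Let $Y\to X$ be the normalization of $X$ in the Galois closure of $K$, with group $G$ and reduced branch divisor $\Delta$.

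Call a map $C\to X$ from a nodal curve \emph{transverse} if it avoids $\Sing X\cup\Sing\Delta$ and meets $\Delta$ transversally at smooth points of $C$. Then $C\times_XY$ is reduced, and it is smooth if $C$ is. In a family of transverse maps these curves form a flat family, so their number of connected components is locally constant. Let $\kappa$ be this number for the transverse members of the dominant component of $M_2$.

Consider pairs $(\ell,y)$, where $\ell$ is a free transverse line with $\ell(0)\notin\Delta$ and $y\in Y$ lies over $\ell(0)$. Let $\Gamma(\ell,y)\subset G$ be the stabilizer of the component of $\PP^1\times_XY$ through $(0,y)$. Given two pairs $(\ell_1,y)$ and $(\ell_2,y)$, glue $\ell_1$ and $\ell_2$ at 0. The result is a transverse stable map which deforms to a free conic. Counting the connected components of its preimage gives
\[ [G:\langle\Gamma(\ell_1,y),\Gamma(\ell_2,y)\rangle]=\kappa. \]
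This also holds when $\ell_1=\ell_2$. It follows that $\Gamma(\ell_1,y)=\Gamma(\ell_2,y)$.

Thus $\Gamma(\ell,y)$ depends only on $y$. It is locally constant in $(\ell,y)$, and the map $(\ell,y)\mapsto y$ is smooth. As $Y$ is irreducible, $\Gamma(\ell,y)$ is a fixed subgroup $\Gamma$. It is normal, because $\Gamma(\ell,\gamma y)=\gamma\Gamma(\ell,y)\gamma^{-1}$. A general member of $F^\circ$ lifts to the normalization of $X$ in $K$, so its preimage in $Y$ is reducible. Hence $\Gamma\ne G$.

The nontrivial cover $Y/\Gamma\to X$ splits into disjoint sections over a general member of $F^\circ$. Every prime divisor on $X$ is ample, so this line meets every component of $\Delta$, and it does so transversally. Therefore $Y/\Gamma\to X$ is \'etale in codimension 1. This contradicts Lemma \ref{etale}.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{Necessary conditions}

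\begin{lem}\label{reducible}
Suppose that, for all sufficiently divisible $e$, there is an irreducible family in $M_e$ of dimension at least $re+n$ whose members do not connect two general points of $X$. Then $M_e$ is reducible for all sufficiently divisible $e$.
\end{lem}

\begin{proof}
The variety $X$ is rationally connected \cite{Zha}. So for sufficiently divisible $e$, the members of some component of $M_e$ connect two general points. This component has dimension at most $re+n$ by Lemma \ref{dim}, so it cannot contain the given family.
\end{proof}

\begin{prop}\label{necessary}
Let $n\ge5$ and $\rho(X)=1$. If $X$ is not prime, then $M_e$ is reducible for all sufficiently divisible $e$.
\end{prop}

\begin{proof}
First suppose that $X$ is not both $\mathbb Q$-factorial and terminal. Let $X'\to X$ be a $\mathbb Q$-factorial terminalization \cite{BCHM}. Then $-K_{X'}\sim rH$ and $\rho(X')\ge2$. Let $\phi\colon X'\to B$ be the contraction of a $K_{X'}$-negative extremal ray. We have $\dim B>0$, and the fibers of $\phi$ map finitely to $X$.

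Assume that $\phi$ is birational, and let $F$ be a component of a nontrivial fiber. By Theorem \ref{fibers}, either $F$ is normalized by $(\PP^{n-2},\OO(1))$, or $F$ is a divisor. In the second case $F|_F\equiv-\epsilon H$ with $\epsilon>0$, and adjunction gives $(K_{\widetilde F}+rH)\cdot H^{n-2}<0$. In both cases $a(F,H)>r$. The same then holds for the image of $F$ in $X$, and Lemmas \ref{detect} and \ref{reducible} apply.

Assume that $\phi$ is of fiber type. Its general fiber $F$ is terminal with $-K_F\sim rH$ and $\dim F\le r+1$. By \cite{Fuj}, $F$ is a projective space, a quadric, or a del Pezzo variety. Cutting by general members of $|H|_F|$, we find a line, a smooth conic, or a smooth del Pezzo surface in $F_\reg$. Hence $F$ contains a free rational curve, which is also free on $X'$. The deformations of its multiple covers give families of dimension $re+n$ lying in fibers of $\phi$. Lemma \ref{reducible} applies again.

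Now suppose that $X$ is $\mathbb Q$-factorial and terminal, and that $D$ is an effective Weil divisor which is not Cartier. Let $\mu\colon\widetilde X\to X$ be a resolution. A $K_{\widetilde X}$-minimal model program over $X$ ends with $X$ itself \cite{BCHM}. If $\mu^*D$ had integer coefficients, its transform would remain Cartier at every step \cite[Theorem 3.25]{KM}, and $D$ would be Cartier. So if $mD$ is Cartier, some prime divisor $E$ appears in $\mu^*(mD)$ with a coefficient not divisible by $m$.

Since $\widetilde X$ is rationally connected, some free curve on it meets $E$ without lying in $E$ \cite[IV.3.9]{Kol}. A general deformation meets $E$ transversally at a point on no other component of $\mu^*D$. Compose it with $\mu$ and with general covers of $\PP^1$. For all sufficiently divisible $e$ we obtain $f\in M_e$, not contained in $D$, such that $f^*(mD)$ has a point whose multiplicity is not divisible by $m$.

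For a map into $X_\reg$ which is not contained in $D$, all these multiplicities are divisible by $m$. This property passes to limits not contained in $D$. So $f$ is not in the closure of the open set $\Mor(\PP^1,X_\reg,e)$. By Lemma \ref{existfree}, this open set is nonempty for sufficiently divisible $e$.
\end{proof}

\subsection{Picard rank 1}

\begin{prop}\label{unique}
Let $X$ be prime with $n\ge5$. Assume that $X$ contains no prime divisor $Y$ with $a(Y,H)>r$, and that $M_2$ has only one dominant component. Then $M_e$ has exactly one dominant component for every $e\ge2$, and its general member is a free embedding.
\end{prop}

\begin{proof}
By Lemma \ref{ci}(3), dominant components exist and are free. Fix a free component $F\subset A_1$.

We first show that every free component $Z\subset A_e$ with $e\ge2$ contains $t^{e-1}\cdot F$. Let $e=2$. Double covers of free lines are free, so $Z$ contains $\ell(q_1,q_2)$ for all $\ell\in F$ and all binary quadrics $q_1,q_2$. Take $(q_1,q_2)=(ts,t^2)$. If $e\ge3$, then Proposition \ref{break} and Lemmas \ref{good} and \ref{degen}(1) give a free component $Z''$ of degree $j\in\{2,e-1\}$ with $t^{e-j}\cdot Z''\subset Z$. We conclude by induction.

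Next we prove uniqueness by induction on $e$. Let $e\ge3$, and let $\ell\in F$ be general. By Lemma \ref{degen}(2), some component $T$ of $Z_{e-1,1}$ contains a point of the form $(x',\ell)$. Since $\ell(0)$ is general, $T$ is good. By Lemma \ref{good}, $B''_T=F$ and $B'_T$ is the unique free component $Z'$ of degree $e-1$. So $Z$ contains smoothings of a stable map in
\[ Z'^\circ\times_XF^\circ, \]
where $\circ$ denotes the corresponding loci of free maps. By Proposition \ref{lines}, this fiber product is smooth over $Z'^\circ$ with irreducible general fiber, so it is irreducible. It consists of smooth points of the Kontsevich stack, so it lies on a single component of that stack. This determines $Z$.

For the last claim, we show that members of $Z$ through a general point $p\in X$ sweep out a locus of dimension at least 3. Then $f^*T_X$ has at least three positive summands for general $f\in Z$, and $f$ is an embedding by \cite[II.3.14]{Kol}. Let $S_p$ be the closure of the union of the lines of $F^\circ$ through $p$. It is irreducible of dimension $r-1\ge2$. As $Z$ contains the smoothings of all chains of $e$ free lines, it suffices to show that the $S_{p'}$, for general $p'\in S_p$, sweep out more than a surface.

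If they do not, then $S_{p'}=S_p$. So $p\mapsto S_p$ is a nonconstant rational map which contracts the general line of $F^\circ$. This line avoids the indeterminacy locus, so it is disjoint from the pullback of a general ample divisor. This is impossible, since every nonzero effective divisor on $X$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{necessary} shows that (1) implies (2). Assume (2). By Lemma \ref{ci}(3), $M_2$ is dominant of dimension $2r+n$. So every non-dominant family of conics has smaller dimension, and Lemma \ref{detect} shows that $a(Y,H)\le r$ for every subvariety $Y$. By Lemma \ref{ci}(3), all components of all the $M_e$ are free. Now apply Proposition \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check that $X$ is terminal. Otherwise there is a crepant morphism $X'\to X$ from a $\mathbb Q$-factorial variety which extracts a single divisor $E$, with $-E$ relatively ample \cite{BCHM}. Some extremal ray of $X'$ is positive on $E$. It is not contracted over $X$, so it is $K_{X'}$-negative. By Theorem \ref{fibers}, a nontrivial fiber of its contraction meets $E$ in dimension at least $n-4$. This intersection maps finitely to $\Sing X$, a contradiction.

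So $X$ is prime. The linear spaces of codimension 2 are finite in number by Lemma \ref{linear}. Proposition \ref{pointed} and Lemma \ref{ci}(3) show that $M_e$ has a unique dominant component and that it is free. Its general member is an embedding: for $e=1$ because $|H|$ is base point free, and for $e\ge2$ by Lemma \ref{linear} and Proposition \ref{unique}.

By Lemmas \ref{ci}(3) and \ref{linear}, any other component is one of the irreducible spaces $\Mor(\PP^1,P_i,e)$. These have dimension $re+n+(e-2)$. For $e=1$ they are too small to be components, by Lemma \ref{ci}(1). For $e\ge2$ they are too large to lie in the dominant component, and none contains another.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Factoriality is necessary by Theorem \ref{main1}, so assume it. If $X$ is a cone over a fourfold, that fourfold is smooth and prime, and it is covered by a 3-dimensional family of lines. The cones over these lines are linear spaces $\PP^{n-3}$. The curves of degree $e$ in them form a family of dimension $re+(n-3)+3$, so Lemma \ref{reducible} applies. Together with Theorem \ref{main2}, this proves (1).

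A cone over a fourfold is singular in codimension 5. So (2) follows from (1) and Lemma \ref{linear}.
\end{proof}

\subsection{Higher Picard rank}

\begin{proof}[Proof of Theorem \ref{main3}]
The smooth case is \cite[Theorem 1.1]{JO}. Conversely, assume that all the nonempty spaces are irreducible.

No extremal contraction of $X$ is small. Indeed, by Theorem \ref{fibers} its exceptional locus would be a finite union of images of $(\PP^{n-2},\OO(1))$. The base locus of $|H|$ has dimension at most 1 by Theorem \ref{ladder}. So this exceptional locus would meet $X_3$ in a curve which contains a line. But lines on $X_3$ move, by the dimension bound in the proof of Lemma \ref{existfree}, and their deformations are contracted as well.

We claim that some extremal contraction has general fiber of dimension $n-3$. If not, all components of all nontrivial fibers have dimension at least $n-2\ge3$. A contraction of fiber type would have a base of dimension at most 2, to which the fibers of another contraction could not map finitely. So all extremal contractions are divisorial. Let $E$ be the exceptional divisor of one of them; its image has dimension at most 1. Take an extremal ray which is positive on $E$. A nontrivial fiber of its contraction meets $E$ in dimension at least 2. Thus some curve is contracted by both contractions, which is absurd.

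Let $\phi\colon X\to B$ be a contraction as in the claim, so that $\dim B=3$ and the general fiber is $(\PP^{n-3},\OO(1))$. Since $X$ is $\mathbb Q$-factorial and $\phi$ is extremal, no fiber contains a divisor. Suppose that a fiber has a component of dimension $n-2$. By Theorem \ref{fibers}, the conics in it form a non-dominant family of dimension $2r+n$. They have the same class as the conics in general fibers, which form a dominant family. By Lemma \ref{dim}, this contradicts irreducibility.

So $\phi$ is equidimensional, and $X=\PP_B(\mathcal E)$ with $\mathcal E=\phi_*\OO_X(H)$ by \cite[Proposition 4.10]{AD}. Then $B$ is a $\mathbb Q$-factorial Gorenstein terminal threefold with $-K_B=\det\mathcal E$. Since $\mathcal E$ is ample of rank at least 3, every rational curve on $B$ has anticanonical degree at least 3. The threefold $B$ has a smoothing \cite{Nam} with the same Picard group \cite{JR}. Rational curves on the smooth fibers satisfy the same degree bound, so these fibers are projective spaces or quadrics \cite{IP}. Hence $B$ has index at least 3, and it is $\PP^3$ or a quadric \cite{Fuj}. A $\mathbb Q$-factorial terminal quadric threefold is smooth. Therefore $B$ and $X$ are smooth.
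\end{proof}

\subsection{Examples}
Let $n\ge5$. The first two examples are complete intersections which are smooth in codimension 3, so their class groups are generated by $H$ \cite[XI.3.14]{SGA2}.

\begin{exmp}\label{ex1}
Let $X\subset\PP^{n+1}$ be the quartic $x_0f_0+x_1f_1+x_2f_2=0$, where the $f_i$ are general cubics. It has ordinary double points along the locus where all three $x_i$ and all three $f_i$ vanish, which has codimension 5, and it is smooth elsewhere. It contains a linear space of codimension 2. By Theorem \ref{main2}, $M_1$ is irreducible and $M_e$ is reducible for all $e\ge2$. So the bound 6 in Corollary \ref{maincor} is optimal, and conics cannot be replaced by lines in Theorem \ref{main1}.
\end{exmp}

\begin{exmp}\label{ex2}
Let $X\subset\PP^{n+2}$ be the intersection of a general quadric with the cone over a smooth cubic threefold $V$. It is singular in codimension 4, with transverse singularity the cone over $V$, so it is prime. It is not a cone, because the only quadric containing it is smooth. Over a general line of $V$ lies a smooth quadric of dimension $n-2$. The curves of degree $e$ in these quadrics form a dominant family of dimension $re+(n-2)+2$. By the proof of Lemma \ref{reducible}, $M_e$ has at least two dominant components for sufficiently divisible $e$. So the bound 5 in Theorem \ref{main2} is optimal.
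\end{exmp}

\begin{exmp}
Let $X=\PP(1^4,4^{n-3})$ be the cone over the fourth Veronese embedding of $\PP^3$. It is a Mukai variety which is not terminal. Every conic lies in one of the rulings $\PP^{n-3}$, so $M_2$ is irreducible. By Proposition \ref{necessary}, $M_e$ is reducible for sufficiently divisible $e$. So the condition on singularities in Theorem \ref{main1}(2) does not follow from the condition on conics.
\end{exmp}

\end{document}
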